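\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\bj}{\mathbf j}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solvability of the singular Liouville equation]{On the solvability of the singular Liouville equation with an arbitrary potential}
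\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular Liouville equation with prescribed mass $\rho$, on a closed surface or on a planar domain, with a positive potential $V$ and sources of arbitrary orders $\al_i>-1$. For every non-critical $\rho$ we determine the homotopy type of the low sublevels of the energy: it is that of an explicit finite complex. We deduce necessary and sufficient conditions for the equation to be solvable for every $V$. They cover all these surfaces when the sources are quantized. For arbitrary orders they cover all surfaces that are not simply connected, and the sphere when $\rho$ exceeds an explicit threshold. In particular, on the sphere with positive sources there is a solution for every large non-critical $\rho$, even though for quantized sources the Leray--Schauder degree vanishes in that whole range.
\end{abstract}

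\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected orientable Riemannian surface, or a smooth bounded domain of $\R^2$. Given distinct points $p_0,\dots,p_n\in\Sigma$, we consider
\begin{equation}\label{eq0}
-\Delta \tilde u=\rho\Big(\frac{Ve^{\tilde u}}{\int_\Sigma Ve^{\tilde u}}-a_\Sigma\Big)-4\pi\sum_{i=0}^n\al_i(\de_{p_i}-a_\Sigma)\quad\hbox{in }\Sigma .
\end{equation}
Here $\rho>0$. On a closed surface $a_\Sigma=1/|\Sigma|$. On a domain $a_\Sigma=0$ and we require $\tilde u=0$ on $\pa\Sigma$, so that \eqref{eq0} is the Dirichlet problem for $-\Delta\tilde u=\lambda Ve^{\tilde u}-4\pi\sum\al_i\de_{p_i}$, parametrized by its mass.

Equation \eqref{eq0} describes conformal metrics with conical singularities, and it appears in the theory of self-dual vortices. In the latter the orders $\al_i$ are positive integers, and the sources are called \emph{quantized}.

Solutions can blow up only for a discrete set of masses \cite{BrM,Li,BT,BMo}. At a quantized source of order $N$ the blow-up may be non-simple, with $N+1$ peaks near the vertices of a shrinking regular polygon \cite{KL,BT2}. D'Aprile, Wei and Zhang \cite{DWZ} constructed such solutions in the disc for $N=1$ and suitable fixed potentials. Recent results on blow-up at a source are in \cite{DWZ2,DWZ3}, and the solutions in the disc with $V=1$, one central source and small $\lambda$ are classified in \cite{CLLW}. A main purpose of this analysis is the existence problem: for which $\Sigma$, $\al_i$ and $\rho$ does \eqref{eq0} have a solution, whatever the potential?

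For small $\rho$ one can minimize the energy \cite{Tr}. For larger $\rho$ the variational approach depends on the topology of its low sublevels. Without sources these are equivalent to spaces of formal barycenters \cite{DM,Ma}, and Djadli \cite{Dj} proved existence on every closed surface for every non-critical $\rho$. With sources, the following is known.
\begin{itemize}
\item For positive orders and positive genus there is always a solution, by Bartolucci, De Marchis and Malchiodi \cite{BDM}.
\item For negative orders Carlotto and Malchiodi \cite{CM} introduced weighted barycenters. Carlotto \cite{Ca} turned their result into an arithmetic condition, and proved non-existence results when an order is close to $-1$.
\item For positive orders in genus zero, Malchiodi and Ruiz \cite{MR} treated $\al_i\le1$ and $\rho<16\pi$, and Bartolucci and Malchiodi \cite{BMa} treated $\rho<8\pi(1+\min\al_i)$.
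\item Chen and Lin \cite{CL} computed the Leray--Schauder degree, which gives a solution when it is not zero.
\end{itemize}
To our knowledge the low sublevels have not been identified for general positive or mixed orders, and Djadli's theorem has not been extended to the sphere with even one positive source. In that case the degree vanishes for all large $\rho$.

\

In this paper we identify the low sublevels for all orders. We write
$$r=\frac{\rho}{8\pi},\qquad \be_i=1+\al_i,\qquad \be_I=\sum_{i\in I}\be_i,\qquad N_i=\lceil\al_i\rceil,\qquad N=\sum_i N_i,$$
and make two assumptions throughout.
\begin{enumerate}
\item[(H1)] $V$ is smooth and positive on $\overline\Sigma$, and $-1<\al_0\le\min\{0,\al_1,\dots,\al_n\}$.
\item[(H2)] $r\notin\Gamma:=\{m+\be_I:\ m\in\Z,\ m\geq0,\ I\subset\{0,\dots,n\}\}$.
\end{enumerate}
The upper bound on $\al_0$ is only a labelling, since one can add a source of order zero. Condition (H2) says that the mass is non-critical.

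Our first result settles the existence problem for quantized sources.

\begin{thm}\label{th1}
Assume {\rm(H1)--(H2)}. Let $\al_0=0$, let $\al_1\ge\dots\ge\al_n$ be positive integers, and set
$$\Lambda=\max\{2N_1-N,\ N-2\lfloor N/2\rfloor\}.$$
Then \eqref{eq0} has a solution for every $V$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is not simply connected;
\item[(b)] $\Sigma$ is a simply connected domain and $\rho<8\pi(N+1)$;
\item[(c)] $\Sigma$ is a sphere and $|\rho-4\pi(N+2)|>4\pi\Lambda$.
\end{enumerate}
\end{thm}

Existence in (a), in (b), and in (c) for $\rho<8\pi(N+2)$ also follows from \cite{BDM,CL}. The new parts are existence on the half-line $\rho>8\pi(N+2)$, where the degree is identically zero, and necessity for any number and position of the sources. For one source in the disc, and for at most two on the sphere, necessity follows from the Pohozaev identities in \cite{BLT,BMa}.

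The second result allows arbitrary real orders, of either sign.

\begin{thm}\label{th2}
Assume {\rm(H1)--(H2)}. Suppose that $\Sigma$ is not simply connected, or that $\Sigma$ is a sphere and $\rho>8\pi(N+2)$. Then \eqref{eq0} has a solution for every $V$ if and only if
\begin{equation}\label{star}
0<r-m-\be_I<\be_0\quad\hbox{for some integer $m\ge0$ and some }I\subset\{1,\dots,n\}.
\end{equation}
In particular, if no order is negative there is always a solution.
\end{thm}

For negative orders \eqref{star} is the condition of \cite{CM,Ca}. The theorem shows that it is sharp for all values of the orders.

The existence statements come from Theorem \ref{main} below, which is the main result of the paper. Replace each positive source by the circle $C_i$ of directions at $p_i$. The low sublevels are then equivalent to the space of measures carried by $m$ points and by the sets $C_i$, $i\in I$, with $m+\be_I<r$, where on $C_i$ we retain only the Fourier coefficients of order at most $N_i$. At a quantized source the regular $(N_i+1)$-gon and the uniform measure have the same such coefficients. Thus the non-simple and the simple blow-up profiles are the same point of the model, and quantized sources need no separate treatment.

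\begin{rmk}
If $\Sigma$ is closed, has constant curvature, and $\rho=4\pi(\chi(\Sigma)+\sum\al_i)$, solutions of \eqref{eq0} correspond to conformal metrics with curvature $V$ and cone angles $2\pi\be_i$. So, in positive genus and under (H2), every positive function is such a curvature exactly when \eqref{star} holds. For non-existence of spherical metrics with a small angle see \cite{MP}.
\end{rmk}

\begin{ex}
On the sphere with one source of order $1$, Theorem \ref{th1} gives a solution for every $V$ and every non-critical $\rho\notin(8\pi,16\pi)$. For $\rho>24\pi$ the solution is detected only by torsion in the homology of the sublevels.

In a simply connected domain with orders $\frac13,\frac13,2$ and $\rho=20\pi$, the degree is zero by \eqref{euler}. However, Lemma \ref{disc} with $\bj=(0,0,0,2)$ gives a non-zero homology class, so there is a solution for every $V$.
\end{ex}

Two cases are not fully decided: non-integer orders on a simply connected domain, and non-integer orders on the sphere with $\rho<8\pi(N+2)$. There we obtain a sufficient condition for existence, computable from an explicit finite chain complex, and we do not claim that it is necessary. Critical masses are not considered.

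\

The proofs follow the min-max scheme of \cite{DM}, but we work with the free energy of mean field theory \cite{CLMP}. The Jensen argument of Brezis and Merle \cite{BrM}, applied in sectors, shows that low sublevels lie close to the model. The use of angular moments at a source is due to \cite{BMa}. In place of test functions we use local deformations that lower the energy, and we glue them as in Smale's Vietoris theorem \cite{Sm}. Homology is computed with Fox--Neuwirth cells \cite{FN}; for barycenters without sources see \cite{KK}. When the rational homology vanishes, we compute the alternating product of the orders of the homology groups. This step was suggested by the homological form of Jantzen's sum formula \cite{Ku}.

Section 2 defines the model and states Theorem \ref{main}. Section 3 studies its homology. Sections 4 and 5 prove Theorem \ref{main}, and Section 6 proves Theorems \ref{th1} and \ref{th2}. Appendix A contains two auxiliary computations.

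\

\noindent{\bf NOTATION}: The letters $c,C$ denote positive constants whose value may vary. Near a point of $\Sigma$ we use a fixed isothermal coordinate $x$ centered there, and $B_a=\{|x|<a\}$. We set $\be(p_i)=\be_i$, and $\be(p)=1$ if $p$ is not a source.

\section{Preliminaries and statement of the main results}

Let $G$ be the Green function of $-\Delta$, with zero mean or with zero boundary values, and let $X$ be the corresponding subspace of $H^1(\Sigma)$. Set
$$K=4\pi G,\qquad h=V\exp\Big(-\sum_i\al_iK(\cdot,p_i)\Big),\qquad d\mu=h\,dA .$$
Near $p_i$ the function $h$ is $|x|^{2\al_i}$ times a smooth positive function. With $u=\tilde u+\sum\al_iK(\cdot,p_i)$, the solutions of \eqref{eq0} correspond to the critical points in $X$ of
$$J(u)=\frac1{16\pi}\int_\Sigma|\nabla u|^2-r\log\int_\Sigma e^u\,d\mu .$$
We write $J^a=\{J\le a\}$.

Let $\hS$ be the compact surface obtained from $\overline\Sigma$ by replacing each $p_i$ with $\al_i>0$ by the circle $C_i=\{|x|=0\}$ of polar coordinates. If $\al_i\le0$, so that $N_i=0$, we put $C_i=\{p_i\}$. For $T\subset\hS$ define
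$$\cost(T)=\#\Big(T\setminus\bigcup_iC_i\Big)+\sum_i\min\{\be_i,\#(T\cap C_i)\}.$$
This is the least value of $\#S+\be_I$ over all coverings $T\subset S\cup\bigcup_{i\in I}C_i$. Let $\M$ be the space of non-negative measures of mass $r$ on $\hS$, with the weak topology. Its subset
$$\mathcal Z=\{\nu\in\M:\ \cost(\supp\nu)<r\}$$
is compact.

Write $\nu\sim\nu'$ if $\nu$ and $\nu'$ agree outside $\bigcup C_i$ and have the same moments $\int_{C_i}e^{\mathrm ij\theta}d\nu$, $0\le j\le N_i$, for all $i$. Our model is
$$\B=\mathcal Z/\!\sim .$$
To metrize $\M/\!\sim$, consider the continuous functions on $\hS$ that restrict on each $C_i$ to a trigonometric polynomial of degree at most $N_i$. Take a dense sequence $(f_k)$ in their unit ball and set $d(\nu,\nu')=\sum2^{-k}|\int f_k\,d(\nu-\nu')|$. The balls of $d$ are convex.

The next lemma is Carath\'eodory's classical theorem on trigonometric moments \cite[Chapter IV]{KN}. It shows that equivalent measures have supports of the same cost.

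\begin{lemma}\label{cara}
A non-negative measure on the circle supported on at most $k$ points is determined, among non-negative measures, by its moments of order $0,\dots,k$. Any other non-negative measure shares these moments with exactly one measure consisting of $k+1$ atoms, one of them at a prescribed point.
\end{lemma}

\begin{thm}\label{main}
Assume {\rm(H1)--(H2)}. Then $\B$ is a finite CW complex, and $J^{-L}$ is homotopy equivalent to $\B$ for all large $L$. If $\B$ is not contractible, then \eqref{eq0} has a solution.
\end{thm}

The empty set counts as non-contractible. We shall use two known facts. The first is the concentration-compactness alternative of \cite{BrM,Li,BT,BMo}; for the absence of boundary blow-up see \cite{MW}.

\begin{prop}\label{cc}
Let $\Sigma'$ be $\overline\Sigma$, or $\overline\Sigma$ minus an interior point. Let $u_k$ be critical points for masses $\rho_k\to\rho$ and for potentials that converge in $C^2_{loc}(\Sigma')$ to a positive function. Put $\hat u_k=u_k-\log\int h_ke^{u_k}$. Along a subsequence one of the following holds:
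\begin{enumerate}
\item[(i)] there is a finite, possibly empty, set $Z\subset\Sigma'\setminus\pa\Sigma$ such that $\hat u_k\to-\infty$ locally uniformly in $\Sigma'\setminus Z$, and $\rho_kh_ke^{\hat u_k}\rightharpoonup8\pi\sum_{x\in Z}\be(x)\de_x$ in $\Sigma'$;
\item[(ii)] $\hat u_k$ converges locally uniformly in $\Sigma'$.
\end{enumerate}
\end{prop}

By (H2), the solutions with fixed $V$ and mass near $\rho$ therefore form a relatively compact set. Lucia's deformation lemma \cite{Lu} then takes the following form (see also \cite{BDM,CM}).

\begin{prop}\label{lucia}
The critical values of $J$ form a bounded set. If $[a,b]$ contains none of them, then $J^a$ is a deformation retract of $J^b$.
\end{prop}

\section{Analysis of the model}

\subsection*{Cells}
Give $\hS$ a finite CW structure in which each $C_i$ is a subcomplex with a single vertex $w_i$. Parametrize each $2$-cell by a square whose left side runs along the attaching loop and whose other three sides go to a vertex.

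The \emph{pattern} of a finitely supported measure consists of three data: the vertices that carry an atom; the number of atoms on each open edge; and, for each open square, the numbers $a_1,\dots,a_j$ of atoms on the successive vertical lines that meet the support. The measures in $\M$ with a given pattern form a product of open simplices, whose coordinates are positions and masses. Its dimension plus one is the \emph{degree} of the pattern. An atom at a vertex contributes $1$ to the degree, any other atom contributes $2$, and each vertical line contributes $1$.

This parametrization extends continuously to the closed simplices. The boundary goes to patterns of lower degree and no greater cost.

Call a pattern \emph{reduced} if it has at most $N_i$ atoms on each $C_i\setminus\{w_i\}$. By Lemma \ref{cara}, each point of $\B$ has exactly one representative with a reduced pattern. Passing from a non-reduced measure to this representative lowers the degree, because the contribution of $C_i$ drops from at least $2N_i+2$ to $2N_i+1$. Hence $\B$ is a finite CW complex whose cells are the reduced patterns of cost less than $r$.

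\subsection*{The chain complex}
Join $w_0=p_0$ to each $w_i$, $i\geq1$, by an arc $e_i$. Let $\ell_i$ be the edge $C_i\setminus\{w_i\}$, and let $g_1,\dots,g_b$ be standard loops at $w_0$, where $b$ is the first Betti number of $\Sigma$. Call $Y$ the resulting graph.

If $\Sigma$ is closed, $\hS$ is $Y$ with one $2$-cell attached. The attaching loop passes once through each $\ell_i$, and twice, in opposite directions, through every other edge. If $\Sigma$ is a domain, $\hS$ deformation retracts onto $Y$. Pushing measures forward respects $\sim$ and does not increase the cost, so we may replace $\hS$ by $Y$ when computing homology.

Let $\sC$ be the augmented cellular chain complex, graded by degree, so that $H_j(\sC)=\widetilde H_{j-1}(\B)$. Write $y^{(a)}$ for $a$ atoms on an edge $y$. The reduced patterns on $Y$ are the monomials
$$z=\prod_{i\in A}w_i\ \prod_i e_i^{(k_i)}\prod_i\ell_i^{(j_i)}\prod_kg_k^{(m_k)},\qquad 0\le j_i\le N_i .$$
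On a closed surface they are followed by a possibly empty bracket $[a_1|\dots|a_j]$. Put $\theta_i=\be_i-N_i\in(0,1]$. The cost of a monomial is its number of atoms, except that $w_i$ counts as $\theta_i$ when $j_i=N_i$.

We compute in the cone of measures of arbitrary mass, and orient each atom outside the vertices by its pair (position, mass). Superposition of measures induces a product in which the $w_i$ anticommute, $w_i^2=0$, and
$$y^{(a)}y^{(a')}=\binom{a+a'}{a}y^{(a+a')},$$
since every shuffle preserves orientation. Thus $y^{(a)}$ behaves as $y^a/a!$, and we use the same notation when $y$ is an integer combination of edges. Non-reduced cells are mapped to cells of lower dimension, so $\ell_i^{(j)}=0$ for $j>N_i$.

If an atom outside the vertices vanishes, or meets another one on the same edge or line, the dimension drops by at least two. Hence on $Y$ the only faces of codimension one arise when an atom at a vertex vanishes or an atom reaches the end of its edge. With suitable orientations, $\pa$ is the derivation given by
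\begin{equation}\label{d1}
\pa w_i=1,\qquad \pa e_i^{(a)}=(w_i-w_0)e_i^{(a-1)},\qquad \pa\ell_i^{(a)}=\pa g_k^{(a)}=0 .
\end{equation}

In the square, the faces where an atom reaches the top or the bottom cancel, and a line reaching the right side gives a degenerate face. Two adjacent lines merge by shuffles. Finally, $a$ atoms on a path through the oriented edges $y_1,\dots,y_q$ give the chain $(y_1+\dots+y_q)^{(a)}$. So a line with $a$ atoms that reaches the left side gives $\ell^{(a)}$, where $\ell=\sum_i\ell_i$. Therefore
\begin{equation}\label{d2}
\begin{aligned}
\pa\big(z[a_1|\dots|a_j]\big)={}&(\pa z)[a_1|\dots|a_j]+(-1)^{\deg z}z\,\ell^{(a_1)}[a_2|\dots|a_j]\\
&+(-1)^{\deg z}z\sum_{k=1}^{j-1}(-1)^k\binom{a_k+a_{k+1}}{a_k}[\dots|a_k+a_{k+1}|\dots].
\end{aligned}
\end{equation}

Count monomials with the factor $(-1)^{\deg}x^{\cost}$. The pair $w_i,\ell_i$ gives $1-x^{\be_i}$, every other edge gives $(1-x)^{-1}$, and the brackets give $1-x$. Hence $\chi(\sC)$ is the sum of the coefficients of the powers $x^s$, $s<r$, in
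\begin{equation}\label{euler}
(1-x)^{\chi(\Sigma)-n-1}\prod_{i=0}^n(1-x^{\be_i}).
\end{equation}
This agrees with the degree formula of \cite{CL}.

\subsection*{Homology}
Let $\sD(s)$ be the complex spanned by the monomials of cost less than $s$ with no $g_k$ and no bracket. For a simply connected domain, $\sC=\sD(r)$.

We shall use the following \emph{cancellation of a vertex}. Consider one of our complexes, spanned by monomials of cost less than $s$, in which a vertex $w$ always has the same cost $\vartheta$. The monomials $z$ and $wz$, with $z$ free of $w$ and of cost less than $s-\vartheta$, span a subcomplex. It is acyclic, since $\pa(wz)+w\,\pa z=z$. So the homology is that of the quotient, whose basis consists of the monomials free of $w$ with cost in $[s-\vartheta,s)$.

Let $\bj=(j_0,\dots,j_n)$ with $0\le j_i\le N_i$. Put $\vartheta_i=\theta_i$ if $j_i=N_i$ and $\vartheta_i=1$ otherwise, and fix an index $*$ that minimizes $\vartheta_i$. Given non-negative integers $c=(c_i)_{i\ne*}$, call $A\subset\supp c$ \emph{visible} if
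$$s-\vartheta_*\le|\bj|+|c|-\sum_{i\in A}(1-\vartheta_i)<s,$$
where $|\cdot|$ is the sum of the entries.

\begin{lemma}\label{disc}
The homology of $\sD(s)$ is a direct sum of free groups $H_{\bj,c}(s)$, where $\bj$ records the exponents of the $\ell_i$, with the following properties.
\begin{enumerate}
\item[(i)] $H_{\bj,0}(s)$ is $\Z$, in degree $2|\bj|$, if $0<s-|\bj|\le\vartheta_*$, and is zero otherwise.
\item[(ii)] Let $c\ne0$ and let $k$ maximize $\vartheta_i$ on $\supp c$. The rank of $H_{\bj,c}(s)$ is the number of sets $A\not\ni k$ such that exactly one of $A$ and $A\cup\{k\}$ is visible. In particular, it does not change if $s$ and one non-zero entry of $c$ are both increased by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{d1}, $\sD(s)$ splits according to $\bj$, and in each summand $w_i$ has cost $\vartheta_i$. Set $e_0=0$ and use the basis $e_i'=e_i-e_*$, $i\ne*$, for the arcs. Then $\pa e_i'^{(a)}=(w_i-w_*)e_i'^{(a-1)}$.

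Cancel the vertex $w_*$. The terms coming from $\pa w_i=1$ lower the cost by $\vartheta_i\ge\vartheta_*$, so they vanish in the quotient. The remaining terms turn an atom of $e'_i$ into $w_i$, and preserve the total number $c_i$ of atoms on $e_i'$ and $w_i$. So the quotient splits according to $c$. A summand has one generator $z_A$ for each visible set $A$ of occupied vertices, and $\pa z_A=\sum_{i\notin A}\pm z_{A\cup\{i\}}$. This proves (i).

Let $c\neq0$. Consider the complex on all subsets of $\supp c$, with the same differential, filtered by cost. For $k\notin A$, the term $z_{A\cup\{k\}}$ has the largest cost in $\pa z_A$, and it is the only one that contains $k$. Hence the elements $z_A$ and $\pa z_A$, $k\notin A$, form a basis adapted to the filtration. The filtered complex is thus a sum of two-term complexes, and (ii) follows.
\end{proof}

\begin{prop}\label{hom}
Assume \eqref{star}. If $\Sigma$ is not simply connected, or if $\Sigma$ is a sphere and $r>N+2$, then $H_*(\sC)\ne0$.
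\end{prop}

\begin{proof}
\emph{Step 1: the case $b\geq1$.} Choose $(m,I)$ in \eqref{star} with $I$ minimal under inclusion, and set
$$z_I=\prod_{i\in I}w_i\ell_i^{(N_i)},\qquad z=z_I\,g_1^{(m)}.$$
Cancel the vertex $w_0$, whose cost is $\be_0$. Then $z$ is a basis element of the quotient. The \emph{type} of a monomial is the set $I'$ of those $i$ for which it contains $w_i\ell_i^{(N_i)}$. Its cost is $\be_{I'}$ plus a non-negative integer. By minimality, no basis element has type strictly contained in $I$. In particular $\pa z=0$.

By \eqref{d1} and \eqref{d2}, $z$ can occur only in the boundary of three kinds of monomials:
\begin{itemize}
\item $w_iz$ with $i\notin I$;
\item $z$ with some $w_i$ replaced by $e_i$;
\item $z'[a]$, where $z'$ is obtained from $z$ by lowering the exponents of some $\ell_i$.
\end{itemize}
The first has cost at least $\cost(z)+\be_0>r$. The other two have type strictly contained in $I$. None of them is a basis element, so $z$ gives a non-zero homology class.

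The same argument for $z_I$, which does not use $b\geq1$, shows that
\begin{equation}\label{nonzero}
H_*(\sD(r-m))\neq0 .
\end{equation}

\emph{Step 2: rational homology on the sphere.} Suppose that $H_*(\sC)=0$. Let $\sE_a$ be the complex spanned by the brackets with $\sum a_k=a$, with the differential given by the last sum in \eqref{d2}. Filtering $\sC$ by $a$ gives the quotients $\sD(r-a)\otimes\sE_a$. By Lemma \ref{bar}, those with $a\ge2$ have finite homology. The subcomplex $a\le1$ is the mapping cone of multiplication by $\ell$. Hence
$$\ell:H_*(\sD(r-1))\otimes\mathbb Q\to H_*(\sD(r))\otimes\mathbb Q$$
is bijective.

Suppose that $H_*(\sD(r))\ne0$, and take a non-zero summand with $|\bj|$ minimal. Since $\ell$ raises $|\bj|$ by one, we have $H_{\bj',c}(r-1)\ne0$ for some $c$ and some $\bj'$ with $|\bj'|=|\bj|-1$. As $r-1-|\bj'|>1$, Lemma \ref{disc}(i) gives $c\ne0$. By Lemma \ref{disc}(ii), $\bj'$ then contributes to $H_*(\sD(r))$, against minimality. Since the groups are free, both $\sD(r)$ and $\sD(r-1)$ are acyclic.

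\emph{Step 3: torsion.} By Lemma \ref{disc}(ii) again, $H_{\bj,c}(r-a)=0$ for all $c\neq0$ and all integers $a\ge0$. So the homology of $\sD(r-a)$ lies in even degrees, and $\chi_a:=\chi(\sD(r-a))\ge0$. By \eqref{nonzero} we have $\chi_m>0$, and by Step 2 we have $m\ge2$. Lemma \ref{bar} and the additivity of the invariant $\tau$ defined there give
$$\tau(\sC)=-\sum_{a\ge2}\chi_a\log\frac{a}{a-1}<0 .$$
But $\tau(\sC)=0$ if $\sC$ is acyclic, a contradiction.
\end{proof}

\section{Estimate of the free energy}

Let $\D$ be the convex set of measures $\nu=f\mu\in\M$ with $f\in L^2(\mu)$, with the topology of $L^2(\mu)$. Write $K\nu(x)=\int K(x,y)\,d\nu(y)$ and define
$$F(\nu)=\int\log\frac fr\,d\nu-\int K\nu\,d\nu,\qquad \nu_u=\frac{re^u\mu}{\int e^ud\mu},\qquad u_\nu=2K\nu .$$
Since $h\in L^q$ for some $q>1$, the Sobolev and Moser--Trudinger inequalities show that $F$, $u\mapsto\nu_u\in\D$ and $\nu\mapsto u_\nu\in X$ are continuous. We write $F^a=\{F\le a\}$. Expanding both sides, one finds
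\begin{equation}\label{dual}
J(u)+\int\log\frac{d\nu}{d\nu_u}\,d\nu=F(\nu)+\frac1{16\pi}\int|\nabla(u-u_\nu)|^2 .
\end{equation}
The relative entropy on the left is non-negative and convex in $\nu$. Consequently
\begin{equation}\label{seg}
\begin{aligned}
&F(\nu_u)\le J(u),&& J\le J(u)\ \hbox{ on the segment from $u$ to }u_{\nu_u},\\
&J(u_\nu)\le F(\nu),&& F\le F(\nu)\ \hbox{ on the segment from $\nu$ to }\nu_{u_\nu}.
\end{aligned}
\end{equation}

Call $\nu\in\M$ \emph{light} if $\nu(\{x\})<1$ for all $x\in\hS$ and $\nu(C_i)<\be_i$ for all $i$. Light measures form an open subset of $\M$.

\begin{lemma}\label{light}
If $\nu_k\in\D$ converge weakly to a light measure, then $F(\nu_k)$ is bounded below.
\end{lemma}

\begin{proof}
By Jensen's inequality, $F(\nu_k)\ge-r\log\int e^{K\nu_k}d\mu$. So it suffices to bound this integral near each $\xi\in\hS$. We use $K(x,y)\le-2\log|x-y|+C$.

Let $\xi\in C_i$. There are $\e>0$, a disc $B_a$ about $p_i$, and a neighborhood $U$ of $\xi$ lying over $B_a$, such that for large $k$
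$$\nu_k(B_a)\le\be_i-\e,\qquad \nu_k(U)\le1-\e .$$
Here $U$ is a sector if $\al_i>0$, and $U=B_a$ otherwise. Take a smaller neighborhood $U'$ of $\xi$ such that $|x-y|\ge c|x|$ for $x\in U'$ and $y\in B_a\setminus U$. For $x\in U'$ with $R/2\le|x|\le R<1$ we get
$$K\nu_k(x)\le C+2(\be_i-\e)\log\frac1R+\int_U2\log^+\frac{R}{|x-y|}\,d\nu_k(y).$$
By Jensen's inequality, the exponential of the last term is at most an average over $y$ of $\max\{1,R/|x-y|\}^{2-2\e}$. The integral of this function over $|x|\le R$ is at most $CR^2$. Hence
$$\int_{U'\cap\{R/2\le|x|\le R\}}e^{K\nu_k}d\mu\le CR^{2\al_i}R^{-2(\be_i-\e)}R^2=CR^{2\e},$$
and we sum over dyadic $R$. If $\xi\notin\bigcup C_i$, then $h$ is bounded near $\xi$ and one application of Jensen's inequality suffices.
\end{proof}

\begin{prop}\label{conc}
If $J(u_k)\to-\infty$, then $d(\nu_{u_k},\B)\to0$.
\end{prop}

\begin{proof}
Suppose that a subsequence of $\nu_{u_k}$ converges to $\nu\notin\mathcal Z$. By (H2) there is a finite set $T\subset\supp\nu$ with $\cost(T)>r$. Give mass $\min\{1,\be_i/\#(T\cap C_i)\}$ to each point of $T\cap C_i$ and mass $1$ to the other points of $T$. Multiplying by $r/\cost(T)<1$, we obtain a light measure.

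This measure is a weak limit of measures $\phi\nu\in\M$ with $\phi\ge0$ continuous, so some such $\phi\nu$ is light. Choose $c_k\to1$ with $\nu_k=c_k\phi\nu_{u_k}\in\D$. By \eqref{dual},
$$F(\nu_k)\le J(u_k)+r\log\max(c_k\phi)\to-\infty,$$
which contradicts Lemma \ref{light}.
\end{proof}

Being a finite CW complex, $\B$ is a retract of a neighborhood $\mathcal N$ in $\M/\!\sim$. Fix a retraction $\Pi:\mathcal N\to\B$. From now on we write a measure and its class with the same letter.

\begin{lemma}\label{rew}
There are $L_0,\de_0>0$ and a continuous map $Q:F^{-L_0}\to\mathcal N$ such that the segment from $\nu$ to $Q\nu$ lies in $\mathcal N$ whenever $d(\nu,\B)<\de_0$.
\end{lemma}

\begin{proof}
Choose $\gamma<1$ with $[r,r/\gamma]\cap\Gamma=\emptyset$. Fix a distance on $\hS$. For a closed set $A$ put $\psi_A(x)=(1-\dist(x,A)/\e)_+$, and define
$$\phi_\nu(x)=\Big(\int\psi_{\{x\}}d\nu-\gamma\Big)_++\sum_i\psi_{C_i}(x)\Big(\int\psi_{C_i}d\nu-\gamma\be_i\Big)_+,\qquad Q\nu=\frac{r\phi_\nu\nu}{\int\phi_\nu\, d\nu}.$$

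We claim that, for small $\e$, $Q\nu\in\mathcal N$ whenever it is defined. Let $\e_k\to0$, $\nu_k\to\nu$ and $Q\nu_k\to\nu'$. Let $I=\{i:\nu(C_i)\ge\gamma\be_i\}$, and let $S$ be the set of atoms of $\nu$ of mass at least $\gamma$ outside $\bigcup_IC_i$. Then $\supp\nu'\subset S\cup\bigcup_IC_i$ and $\#S+\be_I\le r/\gamma$. By the choice of $\gamma$, $\nu'\in\mathcal Z$. The claim follows, and we fix such an $\e$.

The continuous function $\int\phi_\nu\,d\nu$ is positive on the compact set of measures that are not light. By Lemma \ref{light} it is bounded away from zero on $F^{-L_0}$ for large $L_0$. There $Q$ is continuous and $Q\nu\le C\nu$. Finally, if $\nu_k'\le C\nu_k$ and $\nu_k\to\nu\in\mathcal Z$, every weak limit of $\nu_k'\in\M$ is supported in $\supp\nu$ and so belongs to $\mathcal Z$. This gives $\de_0$.
\end{proof}

\section{The low sublevels: a deformation argument}

For $\sigma\in\B$ let $\D_\de(\sigma)=\{\nu\in\D:d(\nu,\sigma)<\de\}$. This set is convex and not empty. The key point is that near $\B$ the energy can be lowered without bound by small motions.

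\begin{lemma}\label{local}
Given $\sigma\in\B$ and $\e>0$, there are $\de,c,C>0$ and a continuous map $\Theta:[0,\infty)\times\D_\de(\sigma)\to\D_\e(\sigma)$ such that $\Theta_0\nu=\nu$ and
$$F(\Theta_t\nu)\le F(\nu)+C-ct .$$
\end{lemma}

\begin{proof}
We push measures forward by injective maps $T$ that are locally bi-Lipschitz outside the sources. If $j_T$ is the Jacobian of $T$ with respect to $\mu$, then
\begin{equation}\label{push}
F(T_*\nu)-F(\nu)=-\int\log j_T\,d\nu+\iint\big(K(x,y)-K(Tx,Ty)\big)\,d\nu\,d\nu .
\end{equation}
In each family below $j_T$ is bounded away from zero, locally uniformly in the parameter. So $T_*$ acts boundedly on $L^2(\mu)$. Continuity in the parameter follows by approximating densities with continuous ones that vanish near the sources.

Let $\nu_0$ represent $\sigma$. Let $I$ be the set of $i$ such that $\supp\nu_0$ has more than $N_i$ points on $C_i$, and let $S=\supp\nu_0\setminus\bigcup_IC_i$. By Lemma \ref{cara}, if $d(\nu_k,\sigma)\to0$, then every weak limit of $\nu_k$ agrees with $\nu_0$ outside $\bigcup_IC_i$ and gives the same mass to each $C_i$. Since $\#S+\be_I<r$, either $\nu_0(C_i)>\be_i$ for some $i$, or some $\xi\in S$ has mass greater than $1$. This leads to three cases.

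\emph{Case 1: $\nu_0(C_i)>\be_i$ for some $i$, or $\xi\notin\pa\Sigma\cup\bigcup C_i$.} Let $p$ be $p_i$ or $\xi$ respectively, let $\be=\be(p)$, and let $m>\be$ be the corresponding mass. Choose $a$ so small that $\overline B_{2a}\setminus\{p\}$ contains no source and no point of $S$.

Let $T_t$ preserve the rays from $p$, equal $e^{-t}x$ on $B_a$, equal the identity outside $B_{2a}$, and be affine along the rays in between. For small $a$ it moves measures by less than $\e/2$. It is $2$-Lipschitz, so $K(Tx,Ty)\ge K(x,y)-C$ everywhere. On $B_a\times B_a$ we have $K(Tx,Ty)\ge K(x,y)+2t-C$, and on $B_{2a}$ we have $j_T\ge ce^{-2\be t}$. By \eqref{push},
$$F(T_{t*}\nu)\le F(\nu)+C+2t\big(\be\,\nu(B_{2a})-\nu(B_a)^2\big).$$
For small $\de$ the last bracket is close to $m(\be-m)<0$.

In the other two cases we first move $\xi$ a short distance to an interior point, with $F$ increasing by at most a constant along the way. We then apply Case 1 to the image of $\sigma$.

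\emph{Case 2: $\xi\in\pa\Sigma$.} Let $\varrho=\dist(\cdot,\pa\Sigma)$, and use for a short time the flow of $\nabla\varrho$, cut off near $\pa\Sigma$. It is uniformly bi-Lipschitz and does not decrease $\varrho$. The standard estimate
$$K(x,y)=\log\Big(1+\frac{\varrho(x)\varrho(y)}{|x-y|^2}\Big)+O(1)$$
shows that \eqref{push} is bounded above.

\emph{Case 3: $\xi\in C_i$ and $\nu_0(C_i)\le\be_i$.} Here $i\notin I$ and $\al_i>0$. So $\nu_0$ has at most $N_i$ atoms on $C_i$, say at the angles $\varphi_k$. Let $H(x)=|x|\,\omega(\theta)$, where $\omega$ is a regularized maximum of $\frac12$ and the functions $\cos(\theta-\varphi_k)$. Then $\omega\geq\frac12$ is smooth and $\omega''+\omega\geq0$, so $H$ is convex. For a fine enough regularization, $\nabla H=e^{\mathrm i\varphi_k}$ on a thin sector $U_k$ about each ray $\theta=\varphi_k$.

Let $\zeta$ be a cut-off function equal to $1$ near $p_i$, with small support. For $0\le s\le s_0$ put
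$$T_s=\nabla\big(\tfrac12|x|^2+s\zeta H\big),\qquad \lambda(x)=\log^+\frac s{|x|}.$$
For small $s_0$ the Hessian of the function in parentheses is at least $\frac12$. So $T_s$ is injective, and its Euclidean Jacobian is at least $\frac14$. Near the origin $T_s$ translates each $U_k$ into itself along its axis, and $|T_sx|\geq|x|+s/2$. Hence
$$j_T\ge ce^{2\al_i\lambda},\qquad |Tx-Ty|\le C|x-y|\,e^{\min\{\lambda(x),\lambda(y)\}} .$$
The second inequality holds because $\nabla H$ is homogeneous of degree zero. The exponential factor in it can be omitted when $x$ and $y$ lie in the same $U_k$.

Put $M(t)=\nu(\{\lambda>t\})$ and $m_k(t)=\nu(U_k\cap\{\lambda>t\})$. Then \eqref{push} gives
$$F(T_{s*}\nu)-F(\nu)\le C+2\int_0^\infty\Big(M^2-\sum_km_k^2-\al_iM\Big)dt .$$
Given $\eta>0$, for small $\de$ we have $M\le\be_i+\eta$ and $M-\sum m_k\le\eta$. By the Cauchy--Schwarz inequality, $\sum m_k^2\ge(M^2-2\eta M)/N_i$. So the integrand is at most
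$$M\Big(\be_i\Big(1-\frac1{N_i}\Big)-\al_i+3\eta\Big)=M\Big(1-\frac{\be_i}{N_i}+3\eta\Big).$$
This is non-positive for small $\eta$, because $N_i<\be_i$.

All but $\eta$ of the mass near $C_i$ stays close to the rays $\theta=\varphi_k$. So $T_{s*}\nu$ stays close to $\sigma$ when $s_0$ and $\de$ are small. As $\nu\to\sigma$, the measure $T_{s_0*}\nu$ tends to the point of $\B$ obtained by moving the atoms on $C_i$ to $s_0e^{\mathrm i\varphi_k}$. Case 1 applies to that point.
\end{proof}

\begin{prop}\label{lift}
Given $k$, $L$ and $\e>0$, there are $L'$ and $\de>0$ with the following property. Let $(P,P_0)$ be a finite simplicial pair of dimension at most $k$. Let $g:P\to\B$ and $f_0:P_0\to F^{-L'}$ be continuous, with $d(f_0,g)<\de$ on $P_0$. Then $f_0$ extends to a continuous map $f:P\to F^{-L}$ with $d(f,g)<\e$.
\end{prop}

\begin{proof}
Since $\B$ is compact, $\de$ and $C$ in Lemma \ref{local} can be taken independent of $\sigma$. Let $\Delta$ be a simplex. Any map $\pa\Delta\to\D_\de(\sigma)\cap F^{-L-C}$ extends to a map $\Delta\to\D_\e(\sigma)\cap F^{-L}$. Indeed, extend it into $\D_\de(\sigma)$ by convexity. The image is compact, so $\Theta_t$ carries it into $F^{-L}$ for large $t$. During this deformation the boundary stays in $F^{-L}$, and we attach its track as a collar. The same argument covers the case where $\Delta$ is a point.

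Starting from $(\e_k,L_k)=(\e,L)$, choose $\e_{j-1}<\e_j/2$ and $L_{j-1}>L_j$, for $j=k,\dots,0$, so that for every $\sigma$ the maps
$$\pa\Delta\to\D_{2\e_{j-1}}(\sigma)\cap F^{-L_{j-1}}\quad\hbox{extend to maps}\quad\Delta\to\D_{\e_j/2}(\sigma)\cap F^{-L_j}.$$
Set $\de=\e_{-1}$ and $L'=L_{-1}$. Subdivide $P$ so that $g$ oscillates by less than $\de$ on each simplex. Now extend $f_0$ skeleton by skeleton, taking for $\sigma$ a value of $g$ on the simplex. On the $j$-skeleton we get $d(f,g)<\e_j$ and $F\circ f\le-L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The CW structure was given in Section 3. Let $L\ge L_0$ be such that $-L$ is below all critical values. By \eqref{seg} we can define
$$\Psi:J^{-L}\to\B,\qquad\Psi(u)=\Pi(Q\nu_u).$$

Let $g:P\to\B$ be a homotopy equivalence from a finite simplicial complex. Proposition \ref{lift} with $P_0=\emptyset$ gives $f:P\to F^{-L}$ as close to $g$ as we wish. Then $u_f$ maps $P$ into $J^{-L}$, and
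$$\Psi\circ u_f\simeq\Pi Qf\simeq\Pi f\simeq g .$$
The three homotopies are along segments, by \eqref{seg}, by Lemma \ref{rew}, and by the closeness of $f$ and $g$. So $\Psi$ has a right homotopy inverse.

Next let $\varphi:S^j\to J^{-L}$, $j\ge0$, be such that $\Psi\varphi$ is null-homotopic. By Proposition \ref{lucia} we may deform $\varphi$ into an arbitrarily low sublevel. By Proposition \ref{conc}, $f_0=\nu_\varphi$ is then arbitrarily close to $\Pi f_0$. By Lemma \ref{rew}, $\Pi f_0\simeq\Psi\varphi$, so $\Pi f_0$ extends to a map of the ball into $\B$. Proposition \ref{lift} extends $f_0$ to a map $f$ of the ball into $F^{-L}$. Then $u_f$ is a null-homotopy of $u_{\nu_\varphi}$ in $J^{-L}$, and $u_{\nu_\varphi}\simeq\varphi$ by \eqref{seg}.

Thus $\Psi$ is a weak homotopy equivalence. Since $J^{-L}$ is a Hilbert manifold with boundary, it has the homotopy type of a CW complex, and $\Psi$ is a homotopy equivalence by Whitehead's theorem.

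Finally, suppose that $J$ has no critical point. By Proposition \ref{lucia}, $J^{-L}$ is a deformation retract of every higher sublevel, so it is not empty. Any sphere in $J^{-L}$ contracts in $X$, hence in some sublevel, hence in $J^{-L}$. So $\B$ is contractible.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

For non-existence we use the potentials $V_\e$ of Lemma \ref{poho}, which depend on a point $p$ and an exponent $\kappa$. In each case we suppose that all of them admit a solution, and we denote by $M$ the limit mass at $p$.

\subsection*{Proof of Theorem \ref{th2}}
If \eqref{star} holds, Proposition \ref{hom} and Theorem \ref{main} give a solution. Conversely, apply Lemma \ref{poho} with $p=p_0$ and $\kappa=-\be_0$. Alternative (ii) is impossible, so $r=M+m+\be_I$ with $0\notin I$ and $0\le M\le\be_0$. By (H2) both inequalities are strict, and this is \eqref{star}. If no order is negative, then $\be_0=1$ and \eqref{star} holds with $I=\emptyset$. \qed

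\subsection*{Proof of Theorem \ref{th1}}
Here (H2) says that $r$ is not an integer. Let $k=\lfloor r\rfloor$.

\emph{Step 1: existence.} Case (a), and case (c) with $r>N+2$, follow from Theorem \ref{th2}. Write
$$\prod_i(1+x+\dots+x^{N_i})=\sum_j d_jx^j .$$
In case (b), \eqref{euler} gives $\chi(\sC)=d_k>0$. On the sphere it gives $\chi(\sC)=d_k-d_{k-1}$. Up to sign, this is the multiplicity of the irreducible representation of $SU(2)$ of dimension $|2k-N-1|$ in the tensor product of those of dimensions $N_i+1$. By the Clebsch--Gordan rule, the dimensions that occur are $\Lambda+1,\Lambda+3,\dots,N+1$. If (c) holds and $r<N+2$, then $|2k-N-1|$ is one of them. So $\B$ is not contractible, and Theorem \ref{main} applies.

\emph{Step 2: non-existence on the sphere.} Put $\kappa=2r-N-2$. If (c) fails, then $|\kappa|<\Lambda$, since equality would make $r$ an integer. Let $p=p_1$ if $\Lambda=2N_1-N$, and $p=p_0$ otherwise. Identify $\Sigma$ conformally with $\mathbb C\cup\{\infty\}$, so that $p=0$ and $\infty$ is not a source. Define $V_\e$ by
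$$h_\e\,e^{\rho G(\cdot,\infty)}dA=\varrho_\e^{2\kappa}\prod_i|x-p_i|^{2N_i}\,dx ,$$
with $\varrho_\e$ as in the appendix. Since $2N+2\kappa=4r-4$, the potential $V_\e$ is smooth and positive also at $\infty$.

We claim that $M\ne0$. If $M=0$, alternative (i) makes $r$ an integer. Under alternative (ii), the functions $u_\e-\rho G(\cdot,\infty)$ converge, up to constants, to a solution of
$$-\Delta U=|x|^{2\kappa}\prod_i|x-p_i|^{2N_i}e^U$$
of mass $8\pi r$. Half of the right side is the density of a metric of curvature $1$ and area $4\pi r$. On the simply connected surface $\Sigma\setminus\{p\}$ its cone angles are multiples of $2\pi$, so its developing map is single-valued and meromorphic there. Having finite spherical area, this map is rational, of degree $r$. Again $r$ is an integer, and the claim follows.

So $M$ lies between $\be(p)$ and $\be(p)+\kappa$. If $p=p_1$, the inequality $|\kappa|<2N_1-N$ says that both numbers exceed $r$. This is impossible, since $M\le r$.

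If $p=p_0$, then $N$ is odd and $|\kappa|<1$, so that
$$\frac{1+\kappa}2<M<\frac{3+\kappa}2 .$$
The first inequality excludes alternative (ii). Hence $r-M$ is an integer. But $r-\frac{1+\kappa}2=\frac{N+1}2$ is an integer too, which contradicts the two inequalities.

\emph{Step 3: non-existence on a simply connected domain.} Let $r>N+1$. By the Riemann mapping theorem we may assume that $\Sigma$ is the unit disc and $p_0=0$. Then $h=V|A|^2$, where $A$ is a Blaschke product of degree $N$. Let $q\in\Z+\frac12$ be large, and take
$$p=0,\qquad \kappa=2(r-k)-q-1,\qquad V_\e=\varrho_\e^{2\kappa}.$$
Alternative (i) holds and $0\le M\le1$, so $M=r-k$. By Green's formula,
$$u_\e\to-4M\log|x|-4\log|B|$$
smoothly outside a finite set. Here $B$ is a Blaschke product of degree $k\ge N+1$, with $B(0)\ne0$ and with a zero of order $\be(\xi)$ at each $\xi\in Z$. Thus $U_\e=u_\e+\log h_\e$ converges to $\log|\omega|^2$, where
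$$\omega=x^{-q-1}R,\qquad R=A/B^2 .$$

The residue of $\omega$ at each zero of $B$ vanishes. Indeed, on a small disc about that zero, Liouville's formula shows that $\pa^2U_\e-\frac12(\pa U_\e)^2$ is the Schwarzian derivative of a meromorphic function, where $\pa$ is now the complex derivative. So its projective monodromy along the boundary of the disc is trivial. In the limit the same is true for the Schwarzian derivative of $\int\omega\,dx$, and hence this primitive is single-valued.

Fix $r_0<1$ larger than the moduli of all the sources. We claim that, for large $q$, all zeros of $B$ lie in $B_{r_0}$. Otherwise a zero $\xi$ of largest modulus has $|\xi|\geq r_0$ and is simple. The vanishing of the residue at $\xi$ reads
$$\xi\frac{A'(\xi)}{A(\xi)}-q-1=\xi\frac{B''(\xi)}{B'(\xi)}=2\sum_{\eta\ne\xi}\frac{\xi}{\xi-\eta}+2\sum_\eta\frac{\bar\eta\xi}{1-\bar\eta\xi},$$
where $\eta$ runs over the zeros of $B$ with multiplicity. The real part of the right side is at least $(k-1)-k=-1$. As $A'/A$ is bounded on $r_0\le|x|\le1$, this bounds $q$, and the claim follows.

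A turn about the origin changes $\omega$ into $-\omega$. So $\omega$ has a primitive of the form $x^{-q}\phi$ with $\phi$ single-valued, and
$$x\phi'-q\phi=R .$$
Since $q\notin\Z$, comparison of Laurent series shows that $\phi$ is holomorphic at $0$. At $\xi\in Z$ the function $R$ has a pole of order $\be(\xi)+1$. Therefore $\phi$ has exactly $k$ poles in the disc, counted with multiplicity.

On the unit circle write $R=\sum R_jx^j$. By the claim, the $R_j$ decay exponentially, uniformly in $q$. Hence
$$q\phi+R=\sum_j\frac{j}{j-q}R_jx^j\to0\quad\hbox{uniformly as }q\to\infty .$$
Since $|R|=1$ on the circle, for large $q$ the winding number of $\phi$ equals that of $R$, which is $N-2k$. By the argument principle $N-2k\ge-k$. This contradicts $k\ge N+1$. \qed

\appendix
\section{}

For a finitely generated complex $\sE$ with finite homology put
$$\tau(\sE)=\sum_j(-1)^j\log\#H_j(\sE).$$
By the long exact sequence, $\tau$ is additive on short exact sequences of complexes. If $\sE$ itself is finite, $\tau(\sE)$ is the same alternating sum taken over its chain groups.

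\begin{lemma}\label{bar}
Let $a\ge2$, let $\sE_a$ be the complex of brackets of Section 3, and let $\sD$ be a finitely generated free complex. Then $\sD\otimes\sE_a$ has finite homology and
$$\tau(\sD\otimes\sE_a)=-\chi(\sD)\log\frac a{a-1}.$$
\end{lemma}

\begin{proof}
The elements $a_1!\cdots a_j!\,[a_1|\dots|a_j]$ span a subcomplex $\sE'$ of finite index. In this basis the binomial coefficients disappear from the differential. Identify a bracket with its set of proper partial sums. Then $\sE'$ is the augmented chain complex of the simplex with vertices $1,\dots,a-1$. So $\sE'$ and $\sD\otimes\sE'$ are acyclic, and
$$\tau(\sD\otimes\sE_a)=\tau\big(\sD\otimes(\sE_a/\sE')\big)=\chi(\sD)\sum_{j\ge1}(-1)^j\sum_{a_1+\dots+a_j=a}\log(a_1!\cdots a_j!).$$
The double sum is the coefficient of $x^a$ in
$$\sum_{j\ge1}(-1)^jj\Big(\frac x{1-x}\Big)^{j-1}\sum_{k\ge1}x^k\log k!=-(1-x)^2\sum_{k\ge1}x^k\log k! .$$
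This coefficient is $-\log a!+2\log(a-1)!-\log(a-2)!=-\log\frac a{a-1}$.
\end{proof}

Fix a smooth positive radial function $\varrho_1$ on $\R^2$ with $\varrho_1(x)=|x|$ for $|x|\ge1$ and $0\le x\cdot\nabla\log\varrho_1\le1$. Put $\varrho_\e(x)=\e\varrho_1(x/\e)$.

\begin{lemma}\label{poho}
Let $p\in\Sigma$, $\be=\be(p)$ and $\kappa\in\R$. Let $V_\e$ be smooth positive potentials that equal $V_*\varrho_\e^{2\kappa}$ on a fixed coordinate disc about $p$, with $V_*$ smooth and positive, and that do not depend on $\e$ outside it. Suppose that, for a sequence $\e\to0$, the corresponding functionals have critical points $u_\e$. Then, along a subsequence, $\nu_{u_\e}\rightharpoonup\nu$ on $\overline\Sigma$. The mass $M=\nu(\{p\})$ is zero or lies in the closed interval with endpoints $\be$ and $\be+\kappa$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $\nu=M\de_p+\sum_{x\in Z}\be(x)\de_x$ for a finite set $Z\subset\Sigma\setminus\{p\}$;
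\item[(ii)] $2M<\be+\kappa$, and $u_\e-\log\int h_\e e^{u_\e}$ converges locally uniformly in $\overline\Sigma\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{cc} gives the two alternatives, apart from the inequality in (ii). Subtracting from $u_\e$ a constant and a fixed smooth function, we obtain near $p$ solutions of
$$-\Delta U_\e=f_\e:=W|x|^{2\be-2}\varrho_\e^{2\kappa}e^{U_\e},\qquad f_\e\,dx=8\pi\,d\nu_{u_\e},$$
with $W$ fixed, smooth and positive. By Green's formula, $U_\e$ converges up to constants, in $C^1_{loc}$ of a punctured disc, to $-4M\log|x|+\tilde U$. Here $-\Delta\tilde U=f_0\in L^1$, where $f_0$ is the limit of $f_\e$ in the punctured disc.

In case (i), $f_0=0$. In case (ii), for a suitable normalization of $\tilde U$,
$$f_0=W|x|^{2(\be+\kappa-2M)-2}e^{\tilde U}.$$
The superharmonic function $\tilde U$ is bounded below near $0$, so integrability gives $2M<\be+\kappa$. By \cite{BrM}, $e^{\tilde U}$ belongs to every $L^q_{loc}$. Hence $f_0\in L^q_{loc}$ for some $q>1$, and $\tilde U$ is bounded. In both cases it follows that $|x|^2f_0\to0$ and $|x||\nabla\tilde U|\to0$ as $x\to0$.

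The Pohozaev identity on $B_a$ reads
$$a\int_{\pa B_a}\Big((\pa_nU_\e)^2-\frac12|\nabla U_\e|^2+f_\e\Big)=\int_{B_a}\big(2\be+2\kappa\,x\cdot\nabla\log\varrho_\e+O(a)\big)f_\e .$$
Let $\e\to0$ and then $a\to0$. The left side tends to $16\pi M^2$, and the limit of the right side lies between $16\pi\be M$ and $16\pi(\be+\kappa)M$. This proves the assertion on $M$.
\end{proof}

\end{document}
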